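\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{Thm}{{\bf Theorem}}[section]
\newtheorem{Lem}[Thm]{{\bf Lemma}}
\newtheorem{Prop}[Thm]{{\bf Proposition}}
\newtheorem{Cor}[Thm]{{\bf Corollary}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{{\bf Definition}}
\newtheorem{Rem}[Thm]{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MHod}{\mathcal{M}_{\mathrm{Hod}}}
\newcommand{\MHig}{\mathcal{M}_{\mathrm{Higgs}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
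\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Geometric structures on moduli of parabolic connections]{Algebraic tensors and geometric
structures on moduli spaces of parabolic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under a mild numerical hypothesis, we determine all algebraic tensor fields, and more generally all
algebraic geometric structures of affine type, on the moduli space of parabolic connections with fixed
determinant and exponents. They are exactly those built from the symplectic form. We also show that the
tangent bundle of this moduli space is stable, and that every algebraic flat connection on the moduli
space is trivial. The proofs use a degeneration of the moduli space to the universal vector extension
of a Prym variety.
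\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g$ and a reduced divisor $D=x_1+\cdots+x_n$ on it.
The stable parabolic connections of rank $r$ on $(X,D)$, with fixed determinant and fixed eigenvalues of
the residues, form a smooth quasi-projective variety $\M$ of dimension $2m$, where
\[
m\,=\,(r^2-1)(g-1)+\frac{nr(r-1)}{2}
\]
(see \cite{IIS}, \cite{In}). This \emph{de Rham moduli space} is the phase space of the isomonodromy
equations, and it carries an algebraic symplectic form $\omega$. For generic eigenvalues, the
Riemann--Hilbert correspondence identifies the complex manifold $\M$ with a character variety and takes
$\omega$ to Goldman's form \cite{Go}. Being affine, the character variety has plenty of algebraic
functions, tensor fields and affine connections. One would like to know which objects of this kind exist
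on $\M$, and which of them, like $\omega$, are algebraic on both sides of the correspondence.

Biswas, Inaba, Komyo and Saito \cite{BIKS} recovered $\omega$ from a symplectic form on the moduli space
of framed connections. They also proved, for generic eigenvalues, that the ring $\Gamma(\M,\cO_{\M})$ has
transcendence degree at most $m$. Hence $\M$ is not affine, and the Riemann--Hilbert correspondence is
not algebraic. In some cases all regular functions were known to be constant. This is due to Arinkin
\cite{Ar1} for the sixth Painlev\'e equation, and to Biswas and Raghavendra \cite{BR} for central
residues; see also \cite{FT} for the stack of connections without poles.

We show that $\M$ has no algebraic objects of this kind other than those which come from $\omega$. We
work over $\C$, in the range of $(g,n,r)$ considered in \cite{BIKS}, with a generic parabolic weight and
with no condition on the eigenvalues. Connections without poles are also allowed. The precise hypotheses
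are given in Subsection \ref{ss:moduli}.

The form $\omega$ reduces the structure group of the tangent bundle of $\M$ to $\Sp(2m,\C)$. So every
representation $V$ of this group gives a vector bundle $V_{\M}$ on $\M$. Theorem \ref{thm:tensors} states
that
\begin{equation}\label{eq:intro}
H^0(\M,\,V_{\M})\,=\,V^{\Sp(2m,\C)} .
\end{equation}
Thus every algebraic tensor field on $\M$ is a universal expression in $\omega$, with constant
coefficients. For a compact irreducible holomorphic symplectic manifold the same formula follows from the
Bochner principle \cite{Be}. The space $\M$ is far from compact, since for generic eigenvalues it is
Stein. We deduce \eqref{eq:intro} from a stronger statement. There is a natural degree for coherent
sheaves on $\M$, and $V_{\M}$ is stable for every irreducible $V$ (Theorem \ref{thm:stable}). Another
consequence is that every morphism from $\M$ to a quasi-projective variety of dimension less than $m$ is
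constant (Corollary \ref{cor:maps}).

Next we consider objects of higher order. Every algebraic vector bundle on $\M$ with an algebraic flat
connection is trivial, with no hypothesis of regularity at infinity (Theorem \ref{thm:flat}). The main
theorem is Theorem \ref{thm:main}. It states that, for every $k$, the bundle of $k$-jets of Darboux
charts on $\M$ has only constant regular functions. It follows that an algebraic geometric structure of
affine type on $\M$, of any order, is constant in Darboux coordinates and is preserved by all local
symplectomorphisms. This covers tensor fields, differential operators between tensor bundles, and affine
and projective connections. It also answers the second question above: the Riemann--Hilbert
correspondence takes \emph{every} such structure to an algebraic structure on the character variety
(Corollary \ref{cor:RH}).

As in \cite{Ar1} and \cite{BIKS}, we start from the degeneration of connections to Higgs bundles through
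$\lambda$-connections. Semicontinuity in this family cannot give \eqref{eq:intro}, because the special
fiber has the $m$ Hitchin functions. We therefore blow up the generic Hitchin fiber in the total space.
This gives a smooth degeneration of $\M$ whose special fiber is, after a field extension, the universal
vector extension of a Prym variety (Theorem \ref{thm:degeneration}). On that group all tensor fields are
translation invariant. Because $\M$ does not depend on the Hitchin fiber which was blown up, the limits
of tensor fields of $\M$ span subspaces preserved by the Gauss--Manin connection. These subspaces are
controlled by the monodromy of the Hitchin map.

The closest earlier work to this construction is due to Arinkin \cite{Ar2}. In rank two and without
poles, he described the formal neighborhood of the Higgs bundles with smooth spectral curve by means of
rank one connections on the spectral curves and their isomonodromic deformations. Proposition
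\ref{prop:kappa} uses the first order part of his abelianization. The monodromy of the Hitchin map
without parabolic structure was determined by Baraglia \cite{Ba}; we prove the weaker statement that we
need in the parabolic case. The proof of Theorem \ref{thm:flat} uses the theorem of Katz on nilpotent
connections \cite{Ka}, together with the characteristic polynomial of the $p$-curvature, which was
studied in \cite{LP} and \cite{EG}.

The paper is arranged as follows.

Section \ref{s:moduli} recalls the moduli spaces and the Hitchin map, and shows that $\M$ is simply
connected. In Section \ref{s:monodromy} we prove that the monodromy of the Hitchin map is Zariski dense
in the symplectic group.

Section \ref{s:degeneration} constructs the degeneration. Its main point is the computation, in
Subsection \ref{ss:kappa}, of the obstruction to deforming the Hitchin map. Section \ref{s:stability}
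contains the stability theorem and the description of tensor fields.

Section \ref{s:structures} treats flat connections and structures of higher order. It uses a criterion
for regular singularities which is proved in the Appendix.

\section{Moduli spaces of parabolic connections}\label{s:moduli}

\subsection{Parabolic $\lambda$-connections}\label{ss:moduli}

Throughout, $r\geq 2$, and one of the following conditions is assumed:
\begin{enumerate}
\item[(i)] $g\geq 2$ and $n\geq 1$;
\item[(ii)] $g=1$, $n\geq 2$ and $n+r\geq 5$;
\item[(iii)] $g=0$, $n\geq 3$ and $n+r\geq 7$;
\item[(iv)] $g\geq 2$, $n=0$ and $(g,r)\neq(2,2)$.
\end{enumerate}
The first three are the conditions of \cite[Theorem 5.22]{BIKS}. Fix exponents
$\boldsymbol{\nu}=(\nu^{(i)}_j)^{1\leq i\leq n}_{0\leq j\leq r-1}\in\C^{nr}$, and a line bundle $L$ on $X$
with a logarithmic connection $\nabla_L\colon L\to L\otimes K_X(D)$ whose residue at $x_i$ is
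$\sum_j\nu^{(i)}_j$. In case (iv) we take $(L,\nabla_L)=(\cO_X,d)$.

\begin{Def}
Let $\lambda\in\C$. A \emph{parabolic $\lambda$-connection} is a triple $(E,\nabla,\boldsymbol{l})$, where
\begin{enumerate}
\item $E$ is a vector bundle of rank $r$ on $X$, and $\boldsymbol{l}$ consists of full flags
$E|_{x_i}=l^{(i)}_0\supset\cdots\supset l^{(i)}_r=0$;
\item $\nabla\colon E\to E\otimes K_X(D)$ is $\C$-linear and satisfies
$\nabla(fs)=\lambda\, s\otimes df+f\nabla s$;
\item $(\res_{x_i}\nabla-\lambda\nu^{(i)}_j)(l^{(i)}_j)\subset l^{(i)}_{j+1}$ for all $i,j$, and
$\det(E,\nabla)\cong(L,\lambda\nabla_L)$.
\end{enumerate}
\end{Def}

For $n\geq1$, stability refers to a parabolic weight $\boldsymbol{\alpha}$ as in \cite{In}, \cite{BIKS}.
We take $\boldsymbol{\alpha}$ generic, so that semistable objects are stable. For $n=0$ it is the usual
slope stability; in this case a connection is stable if and only if it is irreducible. The following
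facts are known.

\begin{Thm}\label{thm:known}
The stable parabolic $\lambda$-connections, with $\lambda$ varying, have a quasi-projective moduli scheme
$\MHod$. The morphism $\lambda\colon\MHod\to\mathbb{A}^1$ is smooth of relative dimension $2m$. Its fiber
$\M:=\lambda^{-1}(1)$ is irreducible and has an algebraic symplectic form $\omega$.
\end{Thm}

For $n\geq1$, existence and smoothness without the condition on the determinant are proved in
\cite[Theorems 1.3 and 1.4]{IK}; see also \cite{Al}. Smoothness persists when the determinant is fixed.
Indeed, tensoring with a holomorphic $\lambda$-connection of rank one and degree zero changes the
determinant by its $r$-th power, so the determinant morphism is smooth. For irreducibility see
\cite[Corollary 5.16]{BIKS}, and for $\omega$ see \cite[Propositions 7.2 and 7.3]{In}. For $n=0$ see
\cite{Si1}, \cite{Si2}, \cite{Go} and the proof of Proposition \ref{prop:pi1}.

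Stable objects have only scalar automorphisms. So the moduli stack is a gerbe over $\MHod$, and it is
also smooth over $\mathbb{A}^1$. The group $\Gm$ acts on $\MHod$ by scaling $\nabla$ and $\lambda$, which
gives an isomorphism
\begin{equation}\label{eq:trivial}
\lambda^{-1}(\Gm)\,\cong\,\M\times\Gm .
\end{equation}
The fiber $\MHig:=\lambda^{-1}(0)$ parametrizes the stable traceless parabolic Higgs bundles with
determinant $L$ and nilpotent residues.

\subsection{The Hitchin map}\label{ss:hitchin}

Set
\[
Q_j\,:=\,K_X^{\otimes j}((j-1)D)\,\subset\,K_X(D)^{\otimes j},\qquad
B\,:=\,\bigoplus_{j=2}^r H^0(X,\,Q_j).
\]
The Riemann--Roch theorem gives $\dim B=m$. The coefficients of the characteristic polynomial define the
Hitchin map $h\colon\MHig\to B$. It is proper when $n\geq1$ (\cite{Yo}; see \cite[Theorem 5.18]{BIKS}).

Let $S$ be the total space of $K_X(D)$, and let $y$ be the tautological section on it. For
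$b=(b_j)\in B$, the spectral curve $C_b\subset S$ is the zero scheme of
\[
f_b\,=\,y^r+b_2y^{r-2}+\cdots+b_{r-1}y+b_r .
\]
Denote its projection to $X$ by $\pi$. The only point of $C_b$ over $x_i$ is the origin $o_i$ of the
fiber of $S$. Let $B^{\circ}\subset B$ be the open set where $C_b$ is smooth; it is non-empty by Lemma
\ref{lem:nodes} below.

Let $b\in B^{\circ}$. We have $\pi_*\cO_{C_b}=\bigoplus_{i=0}^{r-1}K_X(D)^{-i}$, so
$H^0(C_b,\pi^*N)=H^0(X,N)$ for all $N\in\Pic^0(X)$. Hence $C_b$ is connected, and $\pi^*$ is injective on
$\Pic^0(X)$. The genus of $C_b$ is $g+m$. The kernel of the norm map $\Pic^0(C_b)\to\Pic^0(X)$ is
therefore an abelian variety of dimension $m$, the Prym variety. The spectral correspondence \cite{BNR}
gives
\[
A_b\,:=\,h^{-1}(b)\,=\,\{\,P\in\Pic(C_b)\mid \det\pi_*P\cong L\,\},
\]
which is a torsor under the Prym variety (see also \cite{GO}). Here the residue of the Higgs field on
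$\pi_*P$ at $x_i$ is regular nilpotent, so it determines the flag. Stability is automatic, because $C_b$
is integral. The description holds in families, so $h$ is smooth and projective over $B^{\circ}$.

\subsection{The moduli space is simply connected}

\begin{Prop}\label{prop:pi1}
The manifold $\M$ is simply connected.
\end{Prop}

\begin{proof}
It suffices to find a dense Zariski open subset of $\M$ which is simply connected.

Suppose first that $n=0$. The moduli space of all holomorphic connections of rank $r$ is irreducible
\cite[Theorem 11.1]{Si1}, so the connections with stable underlying bundle are dense in it. This
condition is unchanged by tensoring with a connection of rank one. Hence such connections are also dense
in $\M$. They form an affine space bundle over the moduli space of stable bundles with trivial
determinant. The latter is connected and simply connected, as $(g,r)\neq(2,2)$ \cite{DU}.

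Now let $n\geq1$. We claim that $\M$ is unirational. For a sufficiently ample line bundle $N$, every
bundle $E$ occurring in $\M$ is an extension of $L\otimes N^{r-1}$ by $(N^{-1})^{\oplus(r-1)}$. So all
the underlying quasi-parabolic bundles occur in a family with a rational base. Over the locus where the
quasi-parabolic bundle is simple, the compatible connections form a torsor under a vector bundle. The
connections with simple underlying quasi-parabolic bundle are dense in $\M$ by
\cite[Proposition 5.14]{BIKS}. This proves the claim.

Since $h$ is proper, the fixed locus of $\Gm$ in $\MHod$ is projective, and $\lim_{t\to0}t\cdot p$ exists
for each $p\in\MHig$. So there is a component $Z$ of the fixed locus which attracts a non-empty open
subset of $\MHig$. The weights on the tangent bundle of $\MHig$ along $Z$ are then non-negative. The same
holds for $\MHod$, because $\lambda$ has weight one. By \cite[Theorem 4.1]{BB}, the set $W$ of points
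attracted to $Z$ is open in $\MHod$, and locally over $Z$ it is equivariantly a product with a vector
space having positive weights. A function of weight one on such a vector space is linear. Moreover
$d\lambda\neq0$ along $Z$. Thus the open subset $W\cap\M=\{\lambda=1\}\cap W$ of $\M$ is an affine space
bundle over $Z$. In particular the smooth projective variety $Z$ is unirational. So $Z$ is simply
connected \cite{Se2}, and hence so is $W\cap\M$.
\end{proof}

\section{Monodromy of the Hitchin map}\label{s:monodromy}

\subsection{Singular spectral curves}

\begin{Lem}\label{lem:ample}
The line bundle $Q_r$ is very ample. If $r\geq3$, then $Q_{r-1}$ is globally generated.
\end{Lem}

\begin{proof}
We have $\deg Q_j=j(2g-2)+(j-1)n$. If $r=2$, our assumptions say that $2g+n\geq5$, which is equivalent
to $\deg Q_2\geq2g+1$. Let $r\geq3$. Then $\deg Q_{r-1}$ is at least $4g-4$ for $g\geq2$. It equals
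$(r-2)n$ for $g=1$, and $(r-2)(n-2)-2$ for $g=0$. In each case $\deg Q_{r-1}\geq2g$, and so
$\deg Q_r=\deg Q_{r-1}+2g-2+n\geq2g+1$.
\end{proof}

Let $S^{\circ}\subset S$ be the inverse image of $X\setminus D$. For $p=(x,y)\in S^{\circ}$, and for
$p=o_i$, define a linear form on $B$, up to a nonzero scalar, by
\[
\ev_p(b)\,=\,\sum_{j=2}^r b_j(x)y^{r-j},\qquad \ev_{o_i}(b)\,=\,b_r(x_i)\,\in\,Q_r|_{x_i}.
\]
By Lemma \ref{lem:ample}, the forms $\ev_p$ and $\ev_{p'}$ are linearly independent when $p$ and $p'$ lie
over different points of $X$. If $r\geq3$, they are independent whenever $p\neq p'$.

\begin{Lem}\label{lem:nodes}
The set $B^{\circ}$ is non-empty. Let $\Delta$ be an irreducible component of $B\setminus B^{\circ}$ of
dimension $m-1$. Then, for a general $b\in\Delta$, the curve $C_b$ has exactly one singular point, and
it is an ordinary node.
\end{Lem}

\begin{proof}
The set of pairs $(p,b)$ such that $p$ is a singular point of $C_b$ is the disjoint union of its part
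$\Sigma_0$ over $S^{\circ}$ and of the sets $\Sigma_i=\{o_i\}\times\ker\ev_{o_i}$, $1\leq i\leq n$. In
local coordinates, $\Sigma_0$ is given by $f_b=\partial_xf_b=\partial_yf_b=0$.

If $r\geq3$, then Lemma \ref{lem:ample} shows that $b\mapsto f_b-y^r$ maps $B$ onto the $1$-jets at each
point of $S^{\circ}$. So $\Sigma_0$ is an affine space bundle of rank $m-3$ over $S^{\circ}$. If $r=2$,
the equations are $y=b_2(x)=b_2'(x)=0$, and $\Sigma_0$ is a vector bundle of rank $m-2$ over
$X\setminus D$. In both cases the three equations have independent differentials. So each of
$\Sigma_0,\dots,\Sigma_n$ is smooth and irreducible of dimension $m-1$. In particular
$B^{\circ}\neq\emptyset$.

Let $b\in\Delta$ be general, and let $p$ be a singular point of $C_b$. We show that $p$ is a node and
that $T_b\Delta=\ker\ev_p$.

Suppose that $p\in S^{\circ}$. Then $\Sigma_0$ dominates $\Delta$, and by generic smoothness it is
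\'etale over $\Delta$ at $(p,b)$. The kernel of the differential of $\Sigma_0\to B$ is the kernel of the
Hessian of $f_b$ at $p$. So $p$ is a node. Differentiating the equation $f_b(p)=0$ along $\Sigma_0$ gives
$T_b\Delta\subset\ker\ev_p$, and both spaces are hyperplanes.

Suppose that $p=o_i$. Then $\Delta=\ker\ev_{o_i}$. Take a coordinate $x$ centered at $x_i$, and write
$b_j=xc_j(x)$. The quadratic part of $f_b$ at $o_i$ is $x\,(c_{r-1}(0)y+c_r'(0)x)$ if $r\geq3$, and
$y^2+c_2'(0)x^2$ if $r=2$. By Lemma \ref{lem:ample}, it is nondegenerate for a general $b\in\Delta$.

Finally, the hyperplane $\ker\ev_p$ determines the singular point $p$. For $r\geq3$ this was noted above.
For $r=2$ it determines $\pi(p)$, and all singular points satisfy $y=0$.
\end{proof}

\subsection{The monodromy group is Zariski dense}

Fix $b\in B^{\circ}$. Let $H\subset H^1(C_b,\C)$ be the orthogonal complement of $\pi^*H^1(X,\C)$ for the
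cup product $\langle\,,\rangle$. It is a symplectic vector space of dimension $2m$. As representations of
$\pi_1(B^{\circ},b)$,
\[
H\,\cong\,H^1(C_b,\C)/\pi^*H^1(X,\C)\,\cong\,H^1(A_b,\C).
\]
Let $\Gamma\subset\Sp(H)$ be the image of $\pi_1(B^{\circ},b)$.

\begin{Prop}\label{prop:monodromy}
The group $\Gamma$ is Zariski dense in $\Sp(H)$.
\end{Prop}

\begin{proof}
We first show that $H$ is irreducible. It is semisimple by \cite[4.2.6]{De2}, and it is self-dual. So it
suffices to prove that $(H\otimes H)^{\Gamma}$ has dimension at most one.

Let $\mathcal{C}\to B$ be the universal spectral curve. Consider two open subsets of
$\mathcal{C}\times_B\mathcal{C}$. The first, $W$, is the part over $B^{\circ}$. The second, $W'$,
consists of the triples $(p,p',b)$ such that $(\pi(p),\pi(p'))$ lies in
\[
U\,:=\,\{(x,x')\in(X\setminus D)^2\mid x\neq x'\}.
\]
For such $p,p'$ the forms $\ev_p$ and $\ev_{p'}$ are independent. So $W'\to U$ is a composition of two
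affine space bundles. The union $\widetilde{W}=W\cup W'$ is smooth and irreducible.

Take $\gamma\in(H\otimes H)^{\Gamma}\subset H^2(C_b\times C_b,\C)$. By the theorem of the fixed part
\cite[4.1.1]{De2}, it is the restriction of a class $w$ on a smooth compactification of $\widetilde{W}$.
The restriction of $w$ to $W'$ lies in the weight two part of $H^2(W',\C)=H^2(U,\C)$. This part is the
image of $H^2(X\times X,\C)$ \cite[3.2.17]{De2}. Hence $w|_{\widetilde{W}}$ is the sum of a class pulled
back from $X\times X$ and a linear combination of the classes of the divisorial components of
$\widetilde{W}\setminus W'=W\setminus W'$.

These components are $\{p=o_i\}$, $\{p'=o_i\}$, the diagonal $\{p=p'\}$, and the closure $R$ of
$\{\pi(p)=\pi(p'),\ p\neq p'\}$. The last set is indeed irreducible. For $r\geq3$ it is open in an affine
space bundle over the irreducible variety of such pairs $(p,p')$ in $S^{\circ}\times S^{\circ}$. For
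$r=2$ it is open in the graph of $y\mapsto-y$.

Now restrict to $C_b\times C_b$ and project to $H\otimes H$. This kills the classes from $X\times X$, and
those of $\{p=o_i\}$ and $\{p'=o_i\}$. It also kills the sum of $R$ and the diagonal, which is the
pullback of the diagonal of $X\times X$. So $\gamma$ is a multiple of the projection of the class of the
diagonal. This proves that $H$ is irreducible.

Since $B$ is simply connected, $\pi_1(B^{\circ},b)$ is generated by loops around general points of the
hypersurfaces in $B\setminus B^{\circ}$. By Lemma \ref{lem:nodes} and the Picard--Lefschetz formula, such
a loop acts on $H^1(C_b,\C)$ by $v\mapsto v+c\langle v,\delta\rangle\delta$, where $c$ is a nonzero
integer and $\delta$ may be zero. As $\pi^*H^1(X,\C)$ is fixed, we have $\delta\in H$. So the Zariski
closure of $\Gamma$ is connected, and its Lie algebra is generated by the endomorphisms
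$\langle\,\cdot\,,\delta\rangle\delta$. A Lie subalgebra of $\mathfrak{sp}(H)$ which is generated by such
endomorphisms and acts irreducibly is all of $\mathfrak{sp}(H)$ \cite[Lemme 5.11]{De3}.
\end{proof}

\section{Degeneration to a universal vector extension}\label{s:degeneration}

\subsection{The universal vector extension}

Let $k$ be a field of characteristic zero. Let $A$ be a torsor under an abelian variety of dimension $m$
over $k$, and let $Q$ be a $k$-vector space of dimension $m$. A class $\kappa\in H^1(A,\cO_A)\otimes Q$
is called \emph{nondegenerate} if it defines an isomorphism $Q^{\vee}\to H^1(A,\cO_A)$. The following
lemma is well known (see \cite{La}, \cite{Co}).

\begin{Lem}\label{lem:UVE}
Let $q\colon Y\to A$ be a torsor under $\cO_A\otimes Q$ whose class $\kappa$ is nondegenerate. Put
$\cH=H^0(Y,\Omega^1_{Y/k})$.
\begin{enumerate}
\item $H^0(Y,\cO_Y)=k$ and $H^1(Y,\cO_Y)=0$.
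\item The map $\cH\otimes\cO_Y\to\Omega^1_{Y/k}$ is an isomorphism. The forms in $\cH$ are closed, and
$\cH\to H^1_{\mathrm{dR}}(Y/k)=H^1_{\mathrm{dR}}(A/k)$ is an isomorphism.
\item The map $q^*\colon\Pic(A)\to\Pic(Y)$ is an isomorphism. If $H^0(Y,q^*N)\neq0$, then
$H^0(A,N)\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Filter $q_*\cO_Y$ by the degree along the fibers. The graded pieces are $\Sym^iQ^{\vee}\otimes\cO_A$.
This gives the second assertion of (3). The first holds for any affine space bundle over a smooth
variety.

For (1) and (2) we may assume that $k$ is algebraically closed. The first page of the spectral sequence
of the filtration is $\Sym^{\bullet}Q^{\vee}\otimes\bigwedge^{\bullet}H^1(A,\cO_A)$. Its differential is
the derivation extending $\kappa$. So it is the polynomial de Rham complex of $Q$, and (1) follows.

After the choice of an origin, $Y$ is a commutative algebraic group, which is an extension of $A$ by $Q$
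\cite[Chapter VII]{Se1}. It is the universal vector extension of $A$. The invariant $1$-forms are closed
and trivialize $\Omega^1_{Y/k}$. By (1) there are no other global $1$-forms. A closed $1$-form whose de
Rham class vanishes is the differential of a regular function, so it is zero. Thus
$\cH\to H^1_{\mathrm{dR}}(A/k)$ is injective, and both sides have dimension $2m$.
\end{proof}

\subsection{The obstruction to deforming the Hitchin map}\label{ss:kappa}

Cover $\MHod$ by affine open sets $U_i$, and choose morphisms $a_i\colon U_i\to B$ which agree with $h$
on $U_i\cap\MHig$. The functions
\begin{equation}\label{eq:kappa}
\kappa_{ij}\,:=\,\lambda^{-1}(a_i-a_j)\big|_{\lambda=0}
\end{equation}
form a \v{C}ech cocycle. Its class $\kappa\in H^1(\MHig,\cO)\otimes B$ is the obstruction to extending
$h$ modulo $\lambda^2$.

\begin{Prop}\label{prop:kappa}
For every $b\in B^{\circ}$, the restriction $\kappa_b\in H^1(A_b,\cO_{A_b})\otimes B$ of $\kappa$ is
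nondegenerate.
\end{Prop}

\begin{proof}
Write $A=A_b$, $C=C_b$ and $A_i=A\cap U_i$. Let $\cP$ be a Poincar\'e bundle on $C\times A$. Then
$\cE=(\pi\times\mathrm{id})_*\cP$, with the Higgs field $\theta$ given by $y$, is a universal family on
$A$. The moduli stack is smooth over $\mathbb{A}^1$, and $A_i$ is affine. So the restriction of this
family to $A_i$ extends to a family $(\cE_i,\nabla_i)$ of parabolic $\lambda$-connections parametrized by
$A_i\times\Spec\C[\lambda]/(\lambda^2)$. Let $s_i$ be its classifying morphism to $U_i$, and write
$a_i\circ s_i=b+\lambda c_i$. On $A_i\cap A_j$, the morphisms $s_i$ and $s_j$ differ by $\lambda t_{ij}$,
where $t_{ij}$ is a section of the tangent bundle of $\MHig$. We have
\begin{equation}\label{eq:tij}
dh(t_{ij})\,=\,\lambda^{-1}(a_i\circ s_i-a_i\circ s_j)\,=\,c_i-c_j-\kappa_{ij}.
\end{equation}

Let $C'\subset C\setminus\pi^{-1}(D)$ be a non-empty affine open set on which $\pi$ is \'etale. On $C'$,
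the section $y$ is a $1$-form, and it is a simple eigenvalue of $\pi^*\theta$. So on $C'\times A$ we have
$\pi^*\cE=\cP\oplus\cP'$, where $\cP$ is the eigenline, and $\cP'$ is the complement preserved by
$\theta$. The projection $\mathrm{pr}\colon\pi^*\cE\to\cP$ satisfies $\mathrm{pr}\circ(\theta-y)=0$.

Let $e$ be a local section of $\cP$ on $C'\times A_i$, and lift it to a section $\widetilde{e}$ of
$\pi^*\cE_i$. Then $(\nabla_i-y)\widetilde{e}$ is divisible by $\lambda$. Define
\[
\delta_i(e)\,:=\,\mathrm{pr}\big(\lambda^{-1}(\nabla_i-y)\,\widetilde{e}\,\big).
\]
Replacing $\widetilde{e}$ by $\widetilde{e}+\lambda u$ adds $\mathrm{pr}((\theta-y)u)=0$. So $\delta_i$
is well defined. The Leibniz rule for $\nabla_i$ gives $\delta_i(fe)=e\otimes df+f\delta_i(e)$. Thus
$\delta_i$ is an ordinary connection on $\cP|_{C'\times A_i}$, relative to $A_i$.

We compare $\delta_i$ with $\delta_j$. Locally, identify $\cE_i$ with $\cE_j$ by an isomorphism which is
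the identity modulo $\lambda$, and write $\nabla_i-\nabla_j=\lambda\dot{\theta}$. Then
$\theta+\lambda\dot{\theta}$ is a local expression for the first order deformation $t_{ij}$ of the Higgs
bundle. So the coefficients of its characteristic polynomial are $b+\lambda\,dh(t_{ij})$. On the other
hand, $\delta_i-\delta_j=\mathrm{pr}\circ\dot{\theta}|_{\cP}$ is the first variation of the simple
eigenvalue $y$. Therefore
\begin{equation}\label{eq:delta}
\delta_i-\delta_j\,=\,\iota(dh(t_{ij})),
\end{equation}
where $\iota\colon B\to H^0(C',K_C)$ is the linear map
$\iota(\dot{b})=-(\partial_yf_b)^{-1}\sum_{l}\dot{b}_ly^{r-l}$.

Up to sign, the cocycle $\delta_i-\delta_j$ represents the relative Atiyah class of $\cP|_{C'\times A}$
in $H^1(A,\cO_A)\otimes H^0(C',K_C)$. This is the restriction of the K\"unneth component
\[
c\,\in\,H^1(A,\cO_A)\otimes H^0(C,K_C)\,=\,\Hom\big(H^1(C,\cO_C),\,H^1(A,\cO_A)\big)
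\]
of the first Chern class of $\cP$. Let $J$ be the component of $\Pic(C)$ which contains $A$. Up to sign,
the map $c$ is the canonical isomorphism $H^1(C,\cO_C)\cong H^1(J,\cO_J)$ followed by restriction to $A$.
It is surjective, since $A$ is a translate of an abelian subvariety. So the tensor $c$ has rank $m$. Its
restriction also has rank $m$, because $H^0(C,K_C)\to H^0(C',K_C)$ is injective. By \eqref{eq:tij} and
\eqref{eq:delta}, this restriction is $\pm(\mathrm{id}\otimes\iota)(\kappa_b)$. Hence $\kappa_b$ has rank
$m$.
\end{proof}

\subsection{Construction of the degeneration}

Let $\K=\C(B)$, and let $\beta\in B(\K)$ be the generic point, with linear coordinates
$\beta_1,\dots,\beta_m\in\K$. A subscript $\K$ denotes base change from $\C$ to $\K$. From now on $A$
denotes the generic fiber of $h$. We regard it as the closed subscheme $h_{\K}^{-1}(\beta)$ of
$(\MHod)_{\K}$.

\begin{Def}
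Let $\cX$ be the blow-up of $(\MHod)_{\K}$ along $A$, with the strict transform of $(\MHig)_{\K}$
removed. Let $Y\subset\cX$ be the divisor $\lambda=0$.
\end{Def}

\begin{Thm}\label{thm:degeneration}
The scheme $\cX$ has the following properties.
\begin{enumerate}
\item It is irreducible and smooth over $\K[\lambda]$, and $\cX\setminus Y\cong(\M\times\Gm)_{\K}$.
\item The divisor $Y$ is a torsor over $A$ under $\cO_A\otimes_{\C}B$, and its class is nondegenerate.
\item Let $\partial$ be a $\C$-derivation of $\K$, acting on $(\M\times\Gm)_{\K}$ through the scalars.
Then $\xi:=\lambda\partial$ extends to a derivation of $\cO_{\cX}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $a_{i,1},\dots,a_{i,m}$ be the components of $a_i$. The ideal of $A$ in $(U_i)_{\K}$ is generated by
$\lambda$ and the functions $a_{i,l}-\beta_l$. So the part $\cX_i$ of $\cX$ over $U_i$ is the spectrum of
the subring of $\cO((U_i)_{\K})[\lambda^{-1}]$ generated over $\cO((U_i)_{\K})$ by
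\[
v_{i,l}\,:=\,\lambda^{-1}(a_{i,l}-\beta_l),\qquad 1\leq l\leq m .
\]
The morphism $(\lambda,a_i)\colon(U_i)_{\K}\to(\mathbb{A}^1\times B)_{\K}$ is smooth along $A$. Over a
neighborhood of $A$, the scheme $\cX_i$ is its base change by
$(\lambda,v)\mapsto(\lambda,\beta+\lambda v)$. Hence $\cX$ is smooth over $\K[\lambda]$ along $Y$.
Together with \eqref{eq:trivial}, this gives (1).

The functions $v_i=(v_{i,l})_l$ identify $Y\cap\cX_i$ with $(A\cap(U_i)_{\K})\times B$. On $Y$ we have
$v_i-v_j=\kappa_{ij}$ by \eqref{eq:kappa}. So the class of $Y$ is the restriction of $\kappa$ to the
generic fiber. Over $B^{\circ}$ the sheaf $R^1h_*\cO$ is locally free and commutes with base change. Thus
(2) follows from Proposition \ref{prop:kappa}.

Finally, $\xi$ preserves $\cO((U_i)_{\K})$, and $\xi(v_{i,l})=-\partial\beta_l\in\K$. This proves (3).
\end{proof}

Lemma \ref{lem:UVE} now applies to $Y$. The $\K$-vector space
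$\cH=H^0(Y,\Omega^1_{Y/\K})=H^1_{\mathrm{dR}}(A/\K)$ carries the Gauss--Manin connection
$\nabla^{\mathrm{GM}}$ of the Hitchin map. The derivation $\xi$ preserves $\K[\lambda]$, so it has a Lie
derivative $\mathrm{Lie}_{\xi}$ on $\Omega^1_{\cX/\K[\lambda]}$. The next lemma relates the two.

\begin{Lem}\label{lem:GM}
The subscheme $\cX'\subset\cX$ defined by $\lambda^2=0$ is isomorphic, as a deformation of $Y$, to
$Y\times_{\K}\Spec\K[\lambda]/(\lambda^2)$. Fix such an isomorphism, so that the global sections of
$\Omega^1_{\cX/\K[\lambda]}|_{\cX'}$ are $\cH\oplus\lambda\cH$. Then
\[
\mathrm{Lie}_{\xi}(\sigma_0+\lambda\sigma_1)\,=\,\lambda\,\nabla^{\mathrm{GM}}_{\partial}\sigma_0
\qquad(\sigma_0,\sigma_1\in\cH).
\]
The same formula holds for tensor powers and their exterior powers.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:UVE}, the tangent bundle of $Y$ is trivial and $H^1(Y,\cO_Y)=0$. So all first order
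deformations of $Y$ are trivial.

On $\cX'$ we can write $\xi=\xi_0+\lambda\xi_1$, where $\xi_0$ and $\xi_1$ are derivations of $\cO_Y$.
Since $\xi$ acts on $\K$ as $\lambda\partial$, the derivation $\xi_0$ is $\K$-linear, and $\xi_1$ extends
$\partial$. A form $\sigma\in\cH$ is closed, and the function $\sigma(\xi_0)$ is constant. So
$\mathrm{Lie}_{\xi_0}\sigma=0$ by Cartan's formula. The Lie derivative along a global lift of $\partial$
induces the Gauss--Manin connection on de Rham cohomology. So
$\mathrm{Lie}_{\xi_1}\sigma=\nabla^{\mathrm{GM}}_{\partial}\sigma$ by Lemma \ref{lem:UVE}(2). This gives
the formula, and the last assertion follows from the Leibniz rule.
\end{proof}

\section{Stability of the tensor bundles}\label{s:stability}

\subsection{Degree of a sheaf on the moduli space}

Fix an ample line bundle $\Theta$ on $A$. Let $N$ be a line bundle on $\M$. Its pullback to
$\cX\setminus Y$ extends to a line bundle $\cN$ on the regular scheme $\cX$. The extension is unique up
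to isomorphism, because $Y$ is an irreducible principal divisor. By Lemma \ref{lem:UVE}(3), the
restriction $\cN|_Y$ is the pullback of a unique $N_A\in\Pic(A)$.

\begin{Def}
The \emph{degree} of $N$ is the intersection number $\deg N:=(N_A\cdot\Theta^{m-1})$. The degree of a
torsion-free coherent sheaf on $\M$ is the degree of its determinant. A vector bundle $\cE$ of degree
zero on $\M$ is \emph{stable} if $\deg\cF<0$ for every coherent subsheaf $\cF\subset\cE$ with
$0<\rank\cF<\rank\cE$.
\end{Def}

The first Chern class of a line bundle on $A$ gives an element of $(\bigwedge^2H)^{\Gamma}$. By
Proposition \ref{prop:monodromy}, this space is a line. So $N_A$ is numerically a multiple of $\Theta$,
and the degree depends on $\Theta$ only through a positive factor.

Write $\Omega=\Omega^1_{\M}$, and let $\cF\subset\Omega^{\otimes k}$ be a coherent subsheaf of rank
$s>0$. There is a unique saturated subsheaf of $(\Omega^1_{\cX/\K[\lambda]})^{\otimes k}$ which agrees
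generically with the pullback of $\cF$. It is a subbundle near the generic point $\eta$ of $Y$. Its fiber
at $\eta$ is an $s$-dimensional subspace
\[
\lim\cF\,\subset\,\cH^{\otimes k}\otimes_{\K}\K(Y).
\]
If $\cF\subset\cF'$, then $\lim\cF\subset\lim\cF'$.

\begin{Prop}\label{prop:key}
We have $\deg\cF\leq0$. If $\deg\cF=0$, then $\lim\cF=F\otimes_{\K}\K(Y)$ for a subspace
$F\subset\cH^{\otimes k}$ which is preserved by the Gauss--Manin connection.
\end{Prop}

\begin{proof}
Put $N=\det\cF$. The inclusion of $\cF$ gives a nonzero map $N\to\bigwedge^s(\Omega^{\otimes k})$. Pull
it back to $\cX\setminus Y$ and multiply it by a suitable integral power of $\lambda$. We get a map
\[
\sigma\colon\cN\,\longrightarrow\,\bigwedge\nolimits^s\big((\Omega^1_{\cX/\K[\lambda]})^{\otimes k}\big)
\]
on $\cX$ whose restriction to $Y$ is not zero. The target is trivial on $Y$. So $N_A^{-1}$ has a nonzero
section by Lemma \ref{lem:UVE}(3). Hence $\deg\cF\leq0$, and equality holds only if $N_A$ is trivial.

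Assume that equality holds. Since $H^1(Y,\cO_Y)=0$, the restriction $\cN|_{\cX'}$ is then trivial too.
Choose a generator $e$ of the stalk $\cN_{\eta}$ which lifts a global generator of $\cN|_{\cX'}$. Then
\[
\sigma(e)\,\equiv\,\sigma_0+\lambda\sigma_1\pmod{\lambda^2},\qquad
\sigma_0,\sigma_1\in\bigwedge\nolimits^s(\cH^{\otimes k}),\quad\sigma_0\neq0 .
\]
The vector $\sigma_0$ spans $\bigwedge^s\lim\cF$. So the Pl\"ucker coordinates of $\lim\cF$ lie in $\K$,
and $\lim\cF=F\otimes_{\K}\K(Y)$ with $\bigwedge^sF=\K\sigma_0$.

Let $\partial$ and $\xi$ be as in Theorem \ref{thm:degeneration}(3). At the generic point of $\cX$ we
have $\sigma(e)=u\tau$, where $u$ is a rational function on $\cX$, and $\tau$ is the pullback of a
rational section of $\bigwedge^s(\Omega^{\otimes k})$ on $\M$. As $\tau$ is defined over $\C$, we have
$\mathrm{Lie}_{\xi}\tau=0$. Therefore
\[
\mathrm{Lie}_{\xi}\,\sigma(e)\,=\,f\,\sigma(e),\qquad f=\xi(u)/u .
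\]
The left side is regular at $\eta$, and $\sigma(e)$ does not vanish there. So $f\in\cO_{\cX,\eta}$. Write
$f\equiv f_0+\lambda f_1$ modulo $\lambda^2$, with $f_0,f_1\in\K(Y)$. By Lemma \ref{lem:GM},
\[
\lambda\,\nabla^{\mathrm{GM}}_{\partial}\sigma_0\,=\,f_0\sigma_0+\lambda(f_1\sigma_0+f_0\sigma_1).
\]
Hence $f_0=0$ and $\nabla^{\mathrm{GM}}_{\partial}\sigma_0=f_1\sigma_0$. So the line $\bigwedge^sF$ is
preserved by $\nabla^{\mathrm{GM}}_{\partial}$ for every $\partial$, and then so is $F$.
\end{proof}

\subsection{Algebraic tensor fields}

Let $(V_0,\omega_0)$ be the standard symplectic vector space of dimension $2m$, and put $\Sp=\Sp(V_0)$.
Let $P_1\to\M$ be the principal $\Sp$-bundle of symplectic frames. For a finite dimensional algebraic
representation $V$ of $\Sp$, let $V_{\M}$ be the associated vector bundle. Its determinant is trivial, so
its degree is zero.

\begin{Thm}\label{thm:stable}
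For every irreducible representation $V$ of $\Sp$, the vector bundle $V_{\M}$ is stable. In particular,
the tangent bundle of $\M$ and all its symmetric powers are stable.
\end{Thm}

\begin{proof}
The representation $V$ occurs in $(V_0^{\vee})^{\otimes k}$ for some $k$. Write
$(V_0^{\vee})^{\otimes k}=V_1\oplus\cdots\oplus V_{\ell}$ with all $V_i$ irreducible and $V_1=V$. Suppose
that $\cF\subset V_{\M}$ satisfies $0<\rank\cF<\dim V$ and $\deg\cF\geq0$. Then $\deg\cF=0$ by
Proposition \ref{prop:key}. So
\[
\cF\,\subset\,(V_1)_{\M}\,\subset\,(V_1\oplus V_2)_{\M}\,\subset\,\cdots\,\subset\,\Omega^{\otimes k}
\]
is a chain of $\ell+1$ nonzero subsheaves of degree zero, with strictly increasing ranks. Proposition
\ref{prop:key} turns it into a strictly increasing chain of $\ell+1$ nonzero subspaces of
$\cH^{\otimes k}$, all preserved by the Gauss--Manin connection.

These subspaces define flat subbundles over a dense Zariski open set $B'\subset B^{\circ}$. The map
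$\pi_1(B')\to\pi_1(B^{\circ})$ is surjective. So we get a strictly increasing chain of $\ell+1$ nonzero
$\Gamma$-invariant subspaces of $H^{\otimes k}$. By Proposition \ref{prop:monodromy}, they are invariant
under $\Sp(H)$. This is impossible, because $H^{\otimes k}$ has length $\ell$ as a representation of
$\Sp(H)\cong\Sp$.
\end{proof}

\begin{Thm}\label{thm:tensors}
For every finite dimensional algebraic representation $V$ of $\Sp$, the natural map
$V^{\Sp}\to H^0(\M,V_{\M})$ is an isomorphism.
\end{Thm}

\begin{proof}
We may assume that $V$ is irreducible. If it is not trivial, then $\dim V\geq2$. A nonzero section would
give a subsheaf $\cO_{\M}\subset V_{\M}$ of degree zero, which contradicts Theorem \ref{thm:stable}. In
particular $H^0(\M,\Omega)=0$. So every regular function on $\M$ has zero differential and is constant.
This is the assertion for the trivial representation.
\end{proof}

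The first fundamental theorem of invariant theory for $\Sp$ makes this explicit.

\begin{Cor}\label{cor:tensors}
For odd $k$ we have $H^0(\M,\Omega^{\otimes k})=0$. For even $k$, this space is spanned by the tensors
obtained from $\omega^{\otimes k/2}$ by permuting the arguments. In particular, the algebraic differential
forms on $\M$ are the polynomials in $\omega$ with constant coefficients, and
$H^0(\M,\Sym^j\Omega)=0$ for all $j\geq1$.
\end{Cor}

\begin{Cor}\label{cor:maps}
Every morphism from $\M$ to a quasi-projective variety of dimension less than $m$ is constant.
\end{Cor}

\begin{proof}
Suppose that such a morphism is not constant. Let $N$ be the pullback of a very ample line bundle. It has
two sections $s_0,s_1$ with non-constant ratio. Then $s_0ds_1-s_1ds_0$ is a nonzero map
$N^{-2}\to\Omega$. So $\deg N>0$ by Theorem \ref{thm:stable}. As $N_A$ is numerically a multiple of
$\Theta$, we get $(N_A^m)>0$.

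On the other hand, $N$ has $m$ sections without a common zero. So $c_1(N)^m=0$ in the Chow ring of $\M$,
and $c_1(\cN)^m$ is represented by a cycle supported on $Y$. The normal bundle of $Y$ is trivial, so this
class restricts to zero on $Y$. By the homotopy invariance of Chow groups, $c_1(N_A)^m=0$. This is a
contradiction.
\end{proof}

\section{Algebraic geometric structures on the moduli space}\label{s:structures}

\subsection{Algebraic connections on the moduli space}

\begin{Thm}\label{thm:flat}
Every algebraic vector bundle on $\M$ with an algebraic flat connection is isomorphic to a direct sum of
copies of $(\cO_{\M},d)$.
\end{Thm}

\begin{proof}
By Corollary \ref{cor:tensors}, the variety $\M$ has no nonzero symmetric differentials of positive
degree. So the connection has regular singularities at infinity, by Lemma \ref{lem:regular} in the
Appendix. A regular connection is determined by its monodromy \cite[Th\'eor\`eme II.5.9]{De1}. The
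monodromy is trivial by Proposition \ref{prop:pi1}.
\end{proof}

\begin{Cor}\label{cor:noconnection}
The tangent bundle of $\M$ has no algebraic connection, flat or not.
\end{Cor}

\begin{proof}
Let $\nabla$ be such a connection. Define a $1$-form $a$ with values in the endomorphisms of the tangent
bundle by $\omega(a_uv,w)=\frac12(\nabla_u\omega)(v,w)$. Then $\nabla+a$ preserves $\omega$. Its
curvature is a section of the bundle associated with $\bigwedge^2V_0\otimes\Sym^2V_0$. This
representation has no nonzero invariants, because $\Sym^2V_0$ is irreducible and has larger dimension
than $\bigwedge^2V_0$. So $\nabla+a$ is flat by Theorem \ref{thm:tensors}. Then the tangent bundle is
trivial by Theorem \ref{thm:flat}, which contradicts Theorem \ref{thm:stable}.
\end{proof}

\subsection{Geometric structures of affine type}

Let $k\geq1$. Denote by $J_k$ the algebraic group of $k$-jets of automorphisms of the germ $(V_0,0)$.
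Denote by $F_k\to\M$ the principal $J_k$-bundle of $k$-jets of charts $(V_0,0)\to\M$. The following is
the algebraic version of the usual notion (see \cite{Du}).

\begin{Def}
Let $Z$ be an affine variety with an algebraic action of $J_k$. An \emph{algebraic geometric structure of
type $Z$} on $\M$ is a $J_k$-equivariant morphism $F_k\to Z$. Such structures, for all $k$ and $Z$, are
said to be \emph{of affine type}.
\end{Def}

Tensor fields and linear differential operators between tensor bundles are examples in which $Z$ is a
linear representation. Affine and projective connections are examples in which $Z$ is an affine space.

Let $G_k\subset J_k$ be the group of $k$-jets of symplectomorphisms of $(V_0,0)$. Let $P_k\subset F_k$ be
the algebraic principal $G_k$-bundle of $k$-jets of Darboux charts, that is, of charts which pull
$\omega$ back to $\omega_0$. We have $G_1=\Sp$ and $G_k=\Sp\ltimes R_k$, where $R_k$ is unipotent.
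Hamiltonian functions identify the Lie algebra of $R_k$ with $\bigoplus_{j=3}^{k+1}\Sym^jV_0^{\vee}$,
equipped with the truncated Poisson bracket.

A point $z\in Z$ fixed by $G_k$ determines a structure $z(\omega)$ of type $Z$, namely the one whose
restriction to $P_k$ is the constant map $z$. This construction makes sense on every symplectic manifold
of dimension $2m$, and it commutes with local symplectomorphisms.

\begin{Thm}\label{thm:main}
For every $k\geq1$ we have $\Gamma(P_k,\cO_{P_k})=\C$. Consequently, for every affine $J_k$-variety $Z$,
the map $z\mapsto z(\omega)$ is a bijection from $Z^{G_k}$ to the set of algebraic geometric structures
of type $Z$ on $\M$.
\end{Thm}

\begin{proof}
Put $\mathcal{R}=\Gamma(P_k,\cO_{P_k})$. It is a union of finite dimensional algebraic representations of
$G_k$. If $k=1$, the multiplicity of an irreducible representation $V^{\vee}$ in $\mathcal{R}$ is
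$\dim H^0(\M,V_{\M})$. So in this case $\mathcal{R}=\C$ by Theorem \ref{thm:tensors}.

Let $k\geq2$. For $j\geq3$, the Poisson brackets of elements of $\Sym^3V_0^{\vee}$ with elements of
$\Sym^jV_0^{\vee}$ span a nonzero subrepresentation of the irreducible representation
$\Sym^{j+1}V_0^{\vee}$. So they span all of it. Hence the commutator subgroup of $R_k$ is the kernel of
$G_k\to G_2$. The quotient is the vector group $R_2=\Sym^3V_0^{\vee}$.

Suppose that $\mathcal{R}\neq\C$. As $R_k$ is unipotent, $(\mathcal{R}/\C)^{R_k}\neq0$. Let
$\mathcal{R}'\subset\mathcal{R}$ be the inverse image of this space. For $f\in\mathcal{R}'$ we have
\[
f(p\cdot u)\,=\,f(p)+\chi_f(u)\qquad(p\in P_k,\ u\in R_k),
\]
where $\chi_f\colon R_k\to\C$ is a homomorphism of algebraic groups. It factors through $R_2$, so $f$
descends to $P_2$. If $\chi_f=0$, then $f$ descends to $P_1$ and is constant. Thus $f\mapsto\chi_f$ is an
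$\Sp$-equivariant injection $\mathcal{R}'/\C\to R_2^{\vee}$. It is bijective, since $R_2^{\vee}$ is
irreducible.

Choose an $\Sp$-invariant complement of $\C$ in $\mathcal{R}'$. It defines an $\Sp$-equivariant morphism
$P_2\to R_2$ which trivializes the $R_2$-torsor $P_2\to P_1$. The inverse image of $0$ is a reduction of
$P_2$ to $\Sp$. In other words, at each point of $\M$ we have chosen, algebraically, a $2$-jet of a chart
up to a linear change of coordinates. Declaring the coordinate vector fields to have zero covariant
derivative at that point defines an algebraic connection on the tangent bundle. This contradicts
Corollary \ref{cor:noconnection}. Hence $\mathcal{R}=\C$.

A structure of type $Z$ is the same as a $G_k$-equivariant morphism $P_k\to Z$. Since $Z$ is affine and
$\mathcal{R}=\C$, such a morphism is constant. By equivariance, its value is fixed by $G_k$.
\end{proof}

\begin{Cor}
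Every algebraic geometric structure of affine type on $\M$ is preserved by all local holomorphic
symplectomorphisms of $\M$. In particular, every algebraic linear differential operator between tensor
bundles on $\M$ commutes with them. No algebraic geometric structure of affine type on $\M$ has a finite
dimensional Lie algebra of local infinitesimal automorphisms.
\end{Cor}

Finally, assume that $n=0$ or that $\boldsymbol{\nu}$ is generic. Then the Riemann--Hilbert map
$\mathrm{RH}$ is a biholomorphism from $\M$ to the variety $\mathrm{Ch}$ of conjugacy classes of
irreducible representations of $\pi_1(X\setminus D)$ with the corresponding determinant and local
monodromies. It satisfies $\mathrm{RH}^*\omega_{\mathrm{Ch}}=\omega$, where $\omega_{\mathrm{Ch}}$ is
Goldman's algebraic symplectic form, suitably normalized (see \cite{In} and the introduction of
\cite{BIKS}).

\begin{Cor}\label{cor:RH}
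The map $\mathrm{RH}$ takes every algebraic geometric structure of affine type on $\M$ to an algebraic
geometric structure on $\mathrm{Ch}$. Conversely, the pullback to $\M$ of an algebraic structure of type
$Z$ on $\mathrm{Ch}$ is algebraic if and only if the structure is $z(\omega_{\mathrm{Ch}})$ for some
$z\in Z^{G_k}$.
\end{Cor}

\begin{proof}
The structure $z(\omega_{\mathrm{Ch}})$ is algebraic, and its pullback is $z(\omega)$. So both assertions
follow from Theorem \ref{thm:main}.
\end{proof}

\begin{Rem}
The characteristic zero hypothesis is essential. In positive characteristic, the $p$-curvature gives
non-constant functions on moduli spaces of connections \cite{LP}. The numerical hypotheses (i)--(iv) are
needed for our proof, and we make no claim outside this range. For example, the spectral curves for the
sixth Painlev\'e equation form an isotrivial family, so Proposition \ref{prop:monodromy} fails in that
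case.
\end{Rem}

\section{Appendix}

We prove the criterion for regular singularities which was used in Theorem \ref{thm:flat}.

\begin{Lem}\label{lem:regular}
Let $U$ be a smooth connected quasi-projective complex variety. Let $(\cE,\nabla)$ be an algebraic vector
bundle of rank $e$ on $U$ with an algebraic flat connection. Assume that $H^0(U,\Sym^j\Omega^1_U)=0$ for
$1\leq j\leq e$. Then $(\cE,\nabla)$ has regular singularities at infinity.
\end{Lem}

\begin{proof}
Choose a smooth projective compactification $\overline{U}$ whose boundary $W$ is a simple normal crossing
divisor. Choose a torsion-free coherent extension $\overline{\cE}$ of $\cE$, and an integer $N\geq1$ such
that $\nabla\overline{\cE}\subset\overline{\cE}\otimes\Omega^1_{\overline{U}}(NW)$. Spread these data out
over a finitely generated subring $R\subset\C$. After localizing $R$, we may assume that every fiber
$(\overline{U}_s,W_s)$ is a smooth projective variety with a simple normal crossing divisor, and that
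$\overline{\cE}_s$ is locally free at the generic points of $W_s$. By the hypothesis and by
semicontinuity, we may also assume that
\begin{equation}\label{eq:vanish}
H^0\big(\overline{U}_s,\,\Sym^j\Omega^1_{\overline{U}_s}\otimes\cO(jNW_s)\big)\,=\,0
\qquad(1\leq j\leq e)
\end{equation}
for all $s\in\Spec R$.

Let $s$ be a closed point, with finite residue field of characteristic $p$. Let $\psi$ be the
$p$-curvature of $(\cE_s,\nabla_s)$. In \'etale coordinates $z_1,\dots,z_d$, with
$\partial_i=\partial/\partial z_i$, it is given by
\[
\psi\Big(\sum_iv_i\partial_i\Big)\,=\,\sum_iv_i^p\,\nabla(\partial_i)^p .
\]
The endomorphisms $\nabla(\partial_i)^p$ are horizontal and commute with each other \cite[Section 5]{Ka}.
So the $j$-th coefficient of the characteristic polynomial of $\psi(v)$ has the form
$\sum_{|I|=j}c_Iv^{pI}$, where $dc_I=0$. Thus $c_I=\gamma_I^p$ for some functions $\gamma_I$, and the
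coefficient is the $p$-th power of $\sum_I\gamma_Iv^I$. By the uniqueness of $p$-th roots, these local
expressions define a section $\sigma_j\in H^0(U_s,\Sym^j\Omega^1_{U_s})$.

Now choose the coordinates near a generic point of $W_s$, so that $W_s=\{z_1=0\}$. Since $N\geq1$, the
operator $\nabla(\partial_i)$ maps $z_1^{-l}\overline{\cE}_s$ into $z_1^{-l-N}\overline{\cE}_s$ for every
$l$. Hence $\nabla(\partial_i)^p$ has a pole of order at most $pN$. So $c_I$ has a pole of order at most
$jpN$, and $\gamma_I$ has a pole of order at most $jN$. This last bound does not depend on $p$. By
\eqref{eq:vanish} we get $\sigma_j=0$ for $1\leq j\leq e$.

Therefore the $p$-curvature is nilpotent at every closed point of $\Spec R$. After enlarging $R$, the
same holds for the pullback of $(\cE,\nabla)$ to any given smooth curve mapping to $U$. A connection on a
curve with this property has regular singularities, by the theorem of Katz \cite[Theorem 13.0]{Ka}.
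Regularity can be tested on curves \cite[II.4]{De1}, so the lemma follows.
\end{proof}

\end{document}
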